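\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\prt}{\partial}
\newcommand{\F}{{\mathcal F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\Large\bf One Painlev\'e III Lax pair for the hard edge\\
at $\beta=2$ and $\beta=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rumanov (2012) connected the Ram\'irez--Rider diffusion equation for the spiked
hard edge with three Lax pairs for Painlev\'e III, two at $\beta=2$ and one at
$\beta=4$. We give a short proof of this result. The three pairs are a single
$2\times2$ system written in three bases, and the diffusion equation follows,
for both values of $\beta$, from the Cayley--Hamilton identity for that system.
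A reflection symmetry of the same system gives the boundary conditions, which
the original derivation does not check. This identifies the distribution of the
smallest eigenvalue for all admissible parameters. At $\beta=2$ it is the first
component of an eigenvector. At $\beta=4$, in Rumanov's basis, it is the sum of
the two components.
\end{abstract}

\section{Introduction}

The Laguerre (Wishart) $\beta$-ensemble is the system of $n$ points on the
positive half-line with density proportional to
\begin{equation}
\prod_{i<j}|l_i-l_j|^{\beta}\prod_{k=1}^n l_k^{(a_0+1)\beta/2-1}e^{-\beta l_k/2},
\qquad \beta>0,\quad a_0>-1 .
\end{equation}
For $\beta=1,2,4$ and integer $a_0$ the points are the eigenvalues of a sample
covariance matrix. For every $\beta$ they are the eigenvalues of the
tridiagonal model of Dumitriu and Edelman~\cite{DE}. The model is called spiked
when one population variance is changed. If that variance is asymptotic to
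$c/n$, then $n$ times the smallest eigenvalue converges in law to a random
variable $\lambda_0$, as shown by Ram\'irez and Rider~\cite{RR1,RR2}. By
\cite[Theorem 3]{RR2}, the function $\F^H=\mathbb P(\lambda_0>e^{-\mu})$ is the
unique bounded positive solution of the Fokker--Planck (FP) equation
\begin{equation}\label{RR}
\Big(\prt_\mu+\frac2\beta c^2\prt_{cc}
+\Big(\big(a_0+\tfrac2\beta\big)c-c^2-e^{-\mu}\Big)\prt_c\Big)\F^H=0,
\qquad \mu\in\mathbb R,\quad c>0,
\end{equation}
which tends to $1$ as $\mu\to+\infty$ for each $c$, and to $0$ as $c\to0$ for
each $\mu$. This characterization is the only result from random matrix theory
that we use.

At the soft edge, Bloemendal and Vir\'ag~\cite{BV} solved the analogous equation
for $\beta=2,4$ by means of the Painlev\'e II Lax pair of Baik and
Rains~\cite{BR2}. The hard edge counterpart, with Painlev\'e III (PIII), is the
main result of Rumanov~\cite[Theorems 1 and 2]{Rum}; see also the
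review~\cite{For}. His derivation starts from an ansatz with six unknown matrix
coefficients. The resulting constraints split into four cases, the first case
splits into three, and each of the three Lax pairs needs its own elimination.
The outcome is that the first component of an eigenvector solves the FP
equation. The boundary conditions are not examined. The later method
of~\cite{Rum2} is carried out for the soft edge, and we know of no other proof
at the hard edge.

Here the case analysis is replaced by one commutator and one determinant, both
for a system whose entries are polynomial in the Painlev\'e functions. The three
pairs are then read off by changes of basis. We also verify the boundary
conditions, using only Gronwall's inequality and the maximum principle. No
Riemann--Hilbert analysis, Fredholm determinant or connection formula is needed.

Several ingredients come from earlier work. For integer values of its parameter,
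our system is, up to normalization, the known one for a polynomial orthogonal on
the unit circle with weight $e^{\sqrt s(\zeta+1/\zeta)}$ and its reverse;
see~\cite{His,TW2,IW,BR1}. The combinations $f\pm g$ and the reflection symmetry
are hard edge versions of those in~\cite{BR1,BR2}. The plan of building a
solution from a Lax pair and then appealing to uniqueness is that of~\cite{BV}.
The passage from a $2\times2$ isomonodromic system to a quantized Painlev\'e
equation goes back to Suleimanov~\cite{Sul}; see also~\cite{Nov,ZZ}. No result of
these papers is assumed below.

\section{Main results}

Put $\kappa=\beta/2$, $x=\kappa c$, $t=e^{\mu}/\kappa^2$ and $a=\kappa a_0+1$.
The admissible range is then $a>1-\kappa$, and eq.~\eqref{RR} becomes
\begin{equation}\label{FP}
\D\F^H=0,\qquad \D=\kappa t\prt_t+x^2\prt_{xx}+(ax-x^2-1/t)\prt_x .
\end{equation}
Thus $\F^H$ is the unique bounded positive solution on $t,x>0$ with
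\begin{equation}\label{BC}
\F^H(+\infty,x)=1,\qquad \F^H(t,0)=0 .
\end{equation}
An \emph{eigenvector} of a Lax pair $(L,B)$ is a solution of
\begin{equation}
\prt_x\binom FG=L\binom FG,\qquad \prt_t\binom FG=B\binom FG .
\end{equation}
A prime denotes $d/dt$, and throughout the paper
\[
s=\frac1t,\qquad X=\frac sx .
\]

For $\beta=2$, let $Q,y,\phi$ be functions of $t$ with $y\phi\ne0$ and
\begin{equation}\label{Qy}
\begin{gathered}
t^3y'=2Q^2-1-t^3y^2-(b+1)t^2y,\\
tQ'=\frac{Q(Q^2-1)}{t^2y}-\frac{b-1}{2}Q,\qquad \phi'=y\phi ,
\end{gathered}
\end{equation}
where $b$ is a parameter. Abbreviate
\[
Y=t^2y,\qquad h=\frac{Q^2-1}{Y}-(b-1),\qquad \psi=\frac{Q^2}{Y\phi},\qquad
K=sQ^2-\frac{Q^2h}{Y}.
\]
The \emph{first pair} has $b=a$ and
\begin{equation}\label{pair1}
\begin{aligned}
xL&=\mat{XQ^2}{\phi(1+XY)}{\psi\big(h+X(1-Q^2)\big)}{x+1-a+X(1-Q^2)},\\
tB&=K\cdot I+X\mat{Q^2}{\phi Y}{\psi(1-Q^2)}{1-Q^2}.
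\end{aligned}
\end{equation}
The \emph{second pair} has $b=1-a$ and
\begin{equation}\label{pair2}
\begin{aligned}
xL&=\mat{xQ^2}{\phi(1-xY)}{\psi\big(h-x(1-Q^2)\big)}{X-a+x(1-Q^2)},\\
tB&=K\cdot I+\mat{0}{\phi}{\psi h}{X-a}.
\end{aligned}
\end{equation}
These are the pairs (2.6a) and (2.6b) of~\cite{Rum}, where $Q$ is called $q$.

\begin{theorem}
Let $\beta=2$. For each of the pairs \eqref{pair1} and \eqref{pair2} the
following holds.

{\rm(i)} For every solution of \eqref{Qy} the pair is compatible, the first
component of every eigenvector solves eq.~\eqref{FP}, and $y$ solves the PIII
equation
\begin{equation}\label{PIII}
y''=\frac{(y')^2}{y}-\frac{y'}{t}+y^3+\frac bt\,y^2-\frac{b-1}{t^4}-\frac1{t^6y}.
\end{equation}

{\rm(ii)} For every $a>0$ there are a solution of \eqref{Qy}, smooth on all of
$t>0$, and an eigenvector whose first component is $\F^H$.
\end{theorem}

For $\beta=4$, let $q(t)$, with $q^2\ne1$, solve the Tracy--Widom form~\cite{TW1}
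of PIII,
\begin{equation}\label{TW}
t(q^2-1)(tq')'=q(tq')^2+\frac qt(q^2-1)^2-\frac{a^2}{4}q ,
\end{equation}
and let $S_\pm$, $\ell_\pm$, $h_0$ satisfy
\begin{equation}\label{S}
\begin{gathered}
\ell_\pm=\pm\frac{2tq'\pm a}{2(q^2-1)}S_\pm,\qquad
tS_\pm'=\pm q\ell_\pm,\qquad S_+S_-=1-q^2,\\
2th_0=-\frac{(2tq')^2-a^2}{4(q^2-1)}+\frac{q^2}{t}+\frac{a(a-2)}4 .
\end{gathered}
\end{equation}
The \emph{third pair}, which is (2.11) of~\cite{Rum}, is
\begin{equation}\label{pair3}
\begin{aligned}
xL&=\frac X2\mat{1+q}{S_+}{S_-}{1-q}+\mat{-a/2}{\ell_+}{\ell_-}{-a/2}
   +\frac x2\mat{1-q}{S_+}{S_-}{1+q},\\
tB&=th_0\cdot I+\frac X2\mat{1+q}{S_+}{S_-}{1-q}+\frac12\mat{0}{\ell_+}{\ell_-}{0}.
\end{aligned}
\end{equation}

\begin{theorem}
Let $\beta=4$.

{\rm(i)} For every solution of \eqref{TW}, \eqref{S} the pair \eqref{pair3} is
compatible, and both components of every eigenvector solve eq.~\eqref{FP}.

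{\rm(ii)} For every $a>-1$, $a\neq0$, there are a solution of \eqref{TW},
\eqref{S}, smooth on all of $t>0$, and an eigenvector with $F+G=\F^H$. So $\F^H$
is the first component after the constant change of basis $(F,G)\mapsto(F+G,G)$.

{\rm(iii)} For these $a$ a change of basis is necessary: no eigenvector of a pair
\eqref{pair3} has $F=\F^H$.
\end{theorem}

\noindent{\bf Remark.} The two parts (i) contain what is derived in~\cite{Rum}
for Theorems 1 and 2 there. The remaining parts concern the stronger reading of
those theorems, in which $\F^H$ is the probability distribution itself. In that
reading the first theorem is true as it stands, and the second needs the constant
change of basis above. At $\beta=4$, $a=0$ one has $q\equiv1$, so the quotients in
\eqref{S} are undefined. Part (ii) and its proof remain valid there with the
expressions \eqref{Sl} and $2th_0=H-a/2$ found below.

We have corrected two misprints of the arXiv version of~\cite{Rum}. The factor
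$\frac12$ before the last matrix in \eqref{pair3} is absent from (2.11) there,
although it is present in the derivation in its section 6.3. The rescaled
parameter is given there as $a_0+1/\kappa$ in place of $\kappa a_0+1$.

\medskip

Section 3 contains the main computation. Sections 4 and 5 translate it into the
notation above and complete the proof of parts (i). Section 6 treats the boundary
conditions and proves the remaining parts. Section 7 concludes.

\section{FP equation and a single Lax pair for PIII}

Let $\theta=x\prt_x$ and $\delta=s\prt_s=-t\prt_t$. A dot denotes $\delta$ applied
to a function of $s$ alone. Then $xX=s$, $\theta X=-X$, $\delta X=X$, and
\begin{equation}\label{D}
\D=-\kappa\delta+\theta^2+(a-1-x-X)\theta .
\end{equation}
Fix a number $\nu$, and let $q(s),p(s)$ solve
\begin{equation}\label{Ham}
\dot q=\frac\nu2q-(1-q^2)p,\qquad \dot p=(s-p^2)q-\frac\nu2p .
\end{equation}
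These are the Hamilton equations $2\dot q=-\prt_pH$, $2\dot p=\prt_qH$ for
\[
H=sq^2+(1-q^2)p^2-\nu pq .
\]
Our Lax pair, for a vector $\Psi=(f,g)^T$, is $\theta\Psi=\Lambda\Psi$,
$\delta\Psi=M\Psi$ with
\begin{equation}\label{Lax}
\Lambda=\mat{pq}{Xq-p}{p-xq}{x+X-\nu-pq},\qquad
M=\mat{0}{-Xq}{-p}{\frac\nu2+pq-X}.
\end{equation}

\begin{lemma}
The pair \eqref{Lax} is compatible. Let $\Psi$ be any eigenvector, and let
$E(s)$, $e_\pm(s)$ be nonzero solutions of
\begin{equation}\label{E}
\dot E=-HE,\qquad 2\dot e_\pm=-(H+pq\mp p)e_\pm .
\end{equation}
Then $Ef$ solves eq.~\eqref{FP} with $\kappa=1$, $a=\nu+1$, and both functions
$e_\pm(f\pm g)$ solve it with $\kappa=2$, $a=\nu$.
\end{lemma}

\begin{proof}
Call the right-hand sides in \eqref{Ham} $U$ and $V$. Using $xX=s$, we find
\[
\delta\Lambda-\theta M=\mat{\delta(pq)}{X\dot q-\dot p}{\dot p-x\dot q}{-\delta(pq)},
\qquad
[M,\Lambda]=\mat{sq^2-p^2}{XU-V}{V-xU}{p^2-sq^2}.
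\]
Since $pU+qV=sq^2-p^2$, the two matrices are equal. This is compatibility.

Next, $\operatorname{tr}\Lambda=x+X-\nu$ and $\det\Lambda=H$. So
$\Lambda^2=(x+X-\nu)\Lambda-H$ by the Cayley--Hamilton theorem. As
$\theta^2\Psi=(x\Lambda_x+\Lambda^2)\Psi$, the terms $(x+X)\Lambda$ cancel in
\eqref{D}, leaving
\begin{equation}\label{CH}
\D\Psi=\big(x\Lambda_x-\kappa M+(a-1-\nu)\Lambda-H\big)\Psi,\qquad
x\Lambda_x=\mat{0}{-Xq}{-xq}{x-X}.
\end{equation}
The matrices $x\Lambda_x$ and $M$ have the same first row. Hence $\D f=-Hf$ when
$\kappa=1$, $a=\nu+1$. Also
\[
x\Lambda_x-2M-\Lambda=\mat{-pq}{p}{p}{-pq}.
\]
Hence $\D(f\pm g)=-(H+pq\mp p)(f\pm g)$ when $\kappa=2$, $a=\nu$. The factors
\eqref{E} remove the right-hand sides.
\end{proof}

\section{The Painlev\'e equations}

We check that the ODEs of section 2 are the system \eqref{Ham} in other
coordinates.

\subsection{The case $\beta=2$}

In terms of $Y$, the first two equations \eqref{Qy} read
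\begin{equation}\label{QY}
-\dot Y=2Q^2-1-sY^2-(b-1)Y,\qquad -\dot Q=\frac{Q(Q^2-1)}{Y}-\frac{b-1}2Q .
\end{equation}
Let $\nu=a-1$, and put
\begin{equation}\label{sub}
(Q,Y)=\Big(q,\,-\frac qp\Big)\quad\text{or}\quad
(Q,Y)=\Big(\frac p{\sqrt s},\,\frac p{sq}\Big)
\end{equation}
for the first and the second pair respectively. The equation for $Q$ then becomes
the first, respectively the second, equation \eqref{Ham}. The equation for $Y$
becomes, respectively,
\[
\delta\Big(\frac qp\Big)=2q^2-1-\frac{sq^2}{p^2}+\frac{\nu q}p,\qquad
-\delta\Big(\frac p{sq}\Big)=\frac{2p^2}s-1-\frac{p^2}{sq^2}+\frac{ap}{sq},
\]
and each of these is the quotient rule applied to \eqref{Ham}. The substitutions
are invertible where $Q\neq0$, so there \eqref{QY} is equivalent to \eqref{Ham}.
It is enough to prove Theorem 1(i) where $Q\ne0$. Indeed, once derivatives are
eliminated by \eqref{Qy}, its assertions are rational identities in
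$t,x,Q,Y,\phi$, polynomial in $Q$.

To get PIII, put $r=2Q^2-1$. Then \eqref{QY} gives
\[
\frac{tY'}{Y}=\frac rY-sY-(b-1),\qquad tr'=\frac{r^2-1}{Y}-(b-1)(r+1).
\]
Apply $t\prt_t$ to the first equation. The terms with $r$ cancel, and
\[
t\Big(\frac{tY'}{Y}\Big)'=s^2Y^2+bsY-\frac{b-1}{Y}-\frac1{Y^2}.
\]
With $Y=t^2y$ this is eq.~\eqref{PIII}.

\subsection{The case $\beta=4$}

Let $\nu=a$ and $q^2\ne1$. The first equation \eqref{Ham} defines $p$ in terms of
$q$. Differentiating it shows that the second one is equivalent to
\[
\ddot q=\frac{\nu^2}4q+2pq\dot q-(1-q^2)(s-p^2)q .
\]
Multiply by $q^2-1$ and use $\big((1-q^2)p+\dot q\big)^2=\nu^2q^2/4$. The result is
\[
(q^2-1)\ddot q=q\dot q^2+sq(q^2-1)^2-\frac{\nu^2}4q ,
\]
which is eq.~\eqref{TW}.

\section{The three explicit Lax pairs}

Each pair of section 2 is obtained from \eqref{Lax} by an invertible linear
substitution. Parts (i) of both theorems then follow from Lemma 1.

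\subsection{The first pair}

Take $\nu=a-1$ and the first substitution \eqref{sub}. Then
$qh=(1-q^2)p-\nu q$, $\psi=-pq/\phi$ and $K=H$. In terms of $f$ and $v=qf-g$, the
system \eqref{Lax} reads
\begin{align*}
\theta f&=Xq^2f+p(1+XY)v,\\
\theta v&=-q\big(h+X(1-q^2)\big)f+\big(x-\nu+X(1-q^2)\big)v,\\
-\delta f&=Xq^2f-Xqv,\\
-\delta v&=-Xq(1-q^2)f+\big(X(1-q^2)-\tfrac\nu2-pq\big)v .
\end{align*}
Since $\dot\phi=-sY\phi$, the function $\rho=p/\phi$ satisfies
$\dot\rho=-(\frac\nu2+pq)\rho$. For $F=Ef$, $G=E\rho v$ the four equations are
therefore \eqref{pair1}.

\subsection{The second pair}

Take $\nu=a-1$ and the second substitution \eqref{sub}. Then $ph=(p^2-s)q+ap$,
$\psi=pq/\phi$ and $K=H-pq$. In terms of $f$ and $v=pf+Xg$, the system reads
\begin{align*}
\theta f&=xQ^2f+q(1-xY)v,\\
\theta v&=p\big(h-x(1-Q^2)\big)f+\big(X-a+x(1-Q^2)\big)v,\\
-\delta f&=-pqf+qv,\\
-\delta v&=phf+\big(X-1-\tfrac\nu2\big)v .
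\end{align*}
Now $\rho=q/\phi$ satisfies $\dot\rho=(\frac\nu2+pq)\rho$. For $F=Ef$, $G=E\rho v$
we obtain \eqref{pair2}. This proves Theorem 1(i).

The relations $y_1y_2=-t^{-3}$ and $Q_1^2/y_1+Q_2^2/y_2=0$ between the functions
of the two pairs, noted in~\cite{Rum}, are immediate from \eqref{sub}.

\subsection{The third pair}

Take $\nu=a$. Adding and subtracting the rows of $\theta\Psi=\Lambda\Psi$ gives
\begin{equation}\label{pm}
\begin{split}
2\theta(f\pm g)={}&\big(x+X-\nu\pm q(X-x)\big)(f\pm g)\\
&+\big(\nu-(1\pm q)(x+X\mp2p)\big)(f\mp g).
\end{split}
\end{equation}
Put $F=e_+(f+g)$, $G=e_-(f-g)$ and $R=e_+/e_-$, so that $\dot R=pR$. Then
\eqref{pm} is the $x$-equation of \eqref{pair3} with
\begin{equation}\label{Sl}
S_\pm=-(1\pm q)R^{\pm1},\qquad
\ell_\pm=\Big(\frac\nu2\pm(1\pm q)p\Big)R^{\pm1}.
\end{equation}
The first line of \eqref{S} holds, because the first equation \eqref{Ham} gives
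\[
2tq'\pm a=\pm(1\mp q)\big(\nu\pm2(1\pm q)p\big),\qquad
-\dot S_\pm=\pm\big(\dot q+(1\pm q)p\big)R^{\pm1}=\pm q\ell_\pm .
\]
The free constant factor in $R$ accounts for all solutions $S_\pm$ of \eqref{S}.
The second line of \eqref{S} becomes
\[
2th_0=-\ell_+\ell_-+sq^2+\frac{a(a-2)}4=H-\frac a2 .
\]

The matrix $B$ needs no separate computation. As $xL$ is conjugate to $\Lambda$,
the identity in \eqref{CH} holds for $(F,G)^T$ with $xL$ and $-tB$ in place of
$\Lambda$ and $M$. By Lemma 1 its left-hand side vanishes for every eigenvector.
Hence $2tB=H+xL-\theta(xL)$, which is the second line of \eqref{pair3}. This
proves Theorem 2(i).

\section{Boundary conditions}

In both theorems the admissible range of $a$ is exactly $\nu>-1$, which we now
assume. We regard all functions as functions of $(s,x)$. We construct $q,p,f,g$
from initial data at $s=0$ and estimate them for $x\ge\sqrt s$. The reflection
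$x\leftrightarrow X$ then gives the estimates for $x\le\sqrt s$.

\subsection{Choice of the solution}

Let $c_\nu=1/\Gamma(\nu+1)$, $q=s^{\nu/2}\hat q$ and $p=s^{\nu/2+1}\hat p$. The
system \eqref{Ham} follows from
\[
\hat q(s)=c_\nu-\int_0^s(1-\tau^\nu\hat q^2)\hat p\,d\tau,\qquad
\hat p(s)=s^{-\nu-1}\int_0^s\tau^\nu(1-\tau^{\nu+1}\hat p^2)\hat q\,d\tau .
\]
Give $C[0,\epsilon]^2$ the norm
$\max(\|\hat q\|_\infty,\frac{\nu+1}2\|\hat p\|_\infty)$, and consider the unit
ball about the constant $(c_\nu,c_\nu/(\nu+1))$. As $\epsilon\to0$, the right-hand
sides move its centre by $o(1)$ and have Lipschitz constant at most
$\frac12+o(1)$ on it. So there is a fixed point. Continue it, as a solution of
\eqref{Ham}, to a maximal interval $0<s<s_*$.

Near $s=0$ we have $p,q>0$, while $H$ and $pq$ are $O(s^{\nu+1})$ and
$p=O(s^{\nu/2+1})$. We may therefore normalize \eqref{E} by $E(0)=1$ and
$e_\pm(0)=\frac12$.

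Next let
\[
\gamma(x)=c_\nu x^{-\nu}e^x\int_x^\infty\tau^\nu e^{-\tau}d\tau .
\]
Then $\theta\gamma=(x-\nu)\gamma-c_\nu x$. Moreover $\gamma\to c_\nu$ as
$x\to\infty$, and $x^\nu\gamma\to1$ as $x\to0$. The last limit is the reason for
the choice of $c_\nu$. With $g=s^{\nu/2}\gamma(x)k$, the equation
$\delta\Psi=M\Psi$ becomes
\begin{equation}\label{fk}
\prt_sf=-\frac{s^\nu\hat q\gamma}{x}\,k,\qquad
\prt_sk=-\frac{\hat p}{\gamma}\,f+\Big(s^\nu\hat p\hat q-\frac1x\Big)k .
\end{equation}
The coefficients and their $x$-derivatives are integrable at $s=0$, locally
uniformly in $x>0$. Let $(f,k)$ be the solution with $f=k=1$ at $s=0$. It is
continuous up to $s=0$ together with its $x$-derivative.

In the same variables the equation $\theta\Psi=\Lambda\Psi$ reads
\begin{align*}
\theta f&=s^{\nu+1}\big(\hat p\hat qf+(\hat q/x-\hat p)\gamma k\big),\\
\theta(\gamma k)&=(s\hat p-x\hat q)f+(x+X-\nu-pq)\gamma k .
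\end{align*}
It holds at $s=0$, by the equation for $\gamma$. By compatibility, the vector
$\theta\Psi-\Lambda\Psi$, rescaled like $\Psi$, solves \eqref{fk}. Its initial
value is zero, so it vanishes. Thus $\Psi$ is an eigenvector of \eqref{Lax}.

\subsection{Reflection symmetry}

Let $w=e^{x-X}(X/x)^{\nu/2}$, so that $\theta w=(x+X-\nu)w$. We write
$\sigma_1,\sigma_3$ for the usual Pauli matrices.

\begin{lemma}
For $0<s<s_*$ and $x>0$,
\begin{equation}\label{refl}
f(s,x)=w\,g(s,X),\qquad g(s,x)=w\,f(s,X).
\end{equation}
For each $s_0<s_*$, the vector $(f,\,s^{\nu/2+1}g)$ is bounded on $0<s\le s_0$,
$x>0$. It tends to $(1,0)$ as $s\to0$ for fixed $x$, and to $(0,0)$ as $x\to0$,
locally uniformly in $s>0$. If $s$ is small enough, then $f>0$ for all $x$.
\end{lemma}

\begin{proof}
Let $m=\min(x,1)$ and $\eta=s/m$. The function $m^\nu\gamma$ lies between two
positive constants. So for $s\le s_0$ the coefficients of \eqref{fk} have
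$L^1(0,s)$ norms $O(\eta+\eta^{\nu+1})$. In the region $x\ge\sqrt s$ we have
$\eta\le\max(s,\sqrt s)$. By Gronwall's inequality, $f$ and $k$ are bounded in this
region and tend to $1$ there as $s\to0$, uniformly in $x$. Also
$s^{\nu/2+1}g=O(\eta^{\nu+1})$ there.

On the curve $x=X=\sqrt s$, both $f$ and $g=x^\nu\gamma k$ therefore tend to $1$ as
$s\to0$. Along this curve $s\,d/ds=\delta+\frac12\theta$, and \eqref{Lax} gives
\[
s\frac{d}{ds}(f-g)=\frac12\big(pq+p+\sqrt s\,q\big)(f-g).
\]
The coefficient is $O(s^{(\nu+1)/2})$, hence integrable against $ds/s$ at $0$. So
$f=g$ on the whole curve.

For fixed $s$ we have $\Lambda(x)+\sigma_1\Lambda(X)\sigma_1=(x+X-\nu)I$. Hence
$w\sigma_1\Psi(s,X)$ solves the same $x$-equation as $\Psi(s,x)$. The two agree at
$x=\sqrt s$, which proves \eqref{refl}.

Written out, \eqref{refl} says
\[
f(s,x)=e^xk(s,X)\,c_\nu\!\int_X^\infty\!\tau^\nu e^{-\tau}d\tau,\qquad
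s^{\nu/2+1}g(s,x)=xe^xX^{\nu+1}e^{-X}f(s,X).
\]
If $x\le\sqrt s$, then $X\ge\sqrt s$, so the first paragraph applies to $k(s,X)$ and
$f(s,X)$. The remaining assertions follow.
\end{proof}

\subsection{Positivity and absence of poles}

We use the following form of the maximum principle.

\begin{lemma}
Let $u$ be a bounded solution of $\D u=0$ on $0<s_1\le s\le s_2$, $x>0$, which tends
to $0$ as $x\to0$, uniformly in $s$. If $0\le u\le C$ at $s=s_1$, then
$0\le u\le C$ throughout.
\end{lemma}

\begin{proof}
The function $W=x+\frac{a^2}{4\kappa}\ln(s/s_1)$ is positive, tends to infinity with
$x$, and has $\D W=-(x-a/2)^2-s<0$. Suppose that $u+\epsilon W$ or $C-u+\epsilon W$
takes a negative value for some $\epsilon>0$. Then it attains its minimum at a point
with $s>s_1$. At such a point its image under $\D$ is nonnegative, which is a
contradiction. Let $\epsilon\to0$.
\end{proof}

By Lemmas 1 and 2 this applies to $u=Ef$, with $\kappa=1$, $a=\nu+1$ and $s_1$
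small. So $f\ge0$ for $s<s_*$. The strong maximum principle gives $f>0$, and then
$g>0$ by \eqref{refl}.

\begin{lemma}
We have $s_*=\infty$, and $p,q>0$ for all $s>0$. If $\nu\ne0$, then $q$ never equals
$1$. If $\nu=0$, then $q\equiv1$.
\end{lemma}

\begin{proof}
The function $p^2/s$ tends to $0$ as $s\to0$. Wherever it equals $1$, we have
$\delta(p^2/s)=-(\nu+1)<0$. Hence $p^2<s$.

Since $\delta(s^{\nu/2}p)=s^{\nu/2}(s-p^2)q$, the function $p$ is positive up to and
including a first zero of $q$. At such a zero we would have $\theta f=-pg<0$ for all
$x$. This is impossible, because $f>0$ and $f\to0$ as $x\to0$. So $p,q>0$.

Now fix $s$ and take the lower sign in \eqref{pm}. It is a linear equation for $f-g$.
Since $1+q>0$, its integrating factor $\omega(x)>0$ decays exponentially as
$x\to\infty$. The function $f-g$ vanishes at $x=\sqrt s$ and is bounded for
$x\ge\sqrt s$. Integration gives
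\[
\int_{\sqrt s}^\infty\big(\nu-(1-q)(x+X+2p)\big)(f+g)\,\omega\,\frac{dx}x=0 .
\]
Thus $\nu=(1-q)A$, where $A$ is an average of $x+X+2p$ with a positive weight. In
particular $A>2\sqrt s$. This proves the assertions about $q=1$, and shows that
$|1-q|\le|\nu|/(2\sqrt s)$. So neither $p$ nor $q$ can blow up at a finite $s_*$.
\end{proof}

\subsection{Identification of the distribution}

Put
\begin{equation}\label{sol}
u=Ef\quad(\beta=2),\qquad u=(e_++e_-)f+(e_+-e_-)g\quad(\beta=4).
\end{equation}
By Lemma 1, $u$ solves eq.~\eqref{FP}. Since
$e_+/e_-=\exp\int_0^sp\,d\tau/\tau$, the difference $e_+-e_-$ is positive, and it is
$O(s^{\nu/2+1})$ as $s\to0$. So $u$ is positive. By Lemma 2 it satisfies \eqref{BC}
and is bounded on every strip $0<s\le s_0$. By Lemma 3, a bound for $s\le1$ persists
for all $s$. The uniqueness quoted in section 1 gives $u=\F^H$.

For $\beta=2$, $u$ is the component $F$ of sections 5.1 and 5.2. For $\beta=4$, it is
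the sum $F+G$ of section 5.3. By Lemma 4 the substitutions made there are regular for
all $t>0$, and $q^2\neq1$ if $\nu\ne0$. This proves parts (ii) of both theorems.

It remains to prove Theorem 2(iii). Fix $s$, and suppose that
$\Phi=(\F^H,\widetilde G)^T$ solves the $x$-equation of some pair \eqref{pair3},
built from any solution of \eqref{TW}, \eqref{S}. The matrix $N=xL$ satisfies
$N(x)+\sigma_3N(X)\sigma_3=(x+X-a)I$. So $\Phi^*=w\sigma_3\Phi(s,X)$ is also a
solution. By \eqref{refl} and \eqref{sol}, its first component is
\[
F^*=\F^H-2e_-(f-g).
\]
Liouville's formula gives $\det(\Phi,\Phi^*)=Cw$ with $C$ independent of $x$, whence
\[
\F^H\,\theta F^*-F^*\,\theta\F^H=C\,w\,N_{12}.
\]
As $x\to\infty$ the left-hand side is $O(x)$, by Lemma 2 and \eqref{Lax}, while
$wN_{12}$ grows exponentially. So $C=0$, and $F^*$ is a constant multiple of $\F^H$.
The two are equal and positive at $x=\sqrt s$, so $f=g$ for all $x$. Then \eqref{pm}
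gives $\nu=(1-q)(x+X+2p)$ for all $x$, which forces $a=\nu=0$. \qed

\section{Conclusions}

The three PIII Lax pairs of~\cite{Rum} are forms of the single system \eqref{Lax},
and their relation with the hard edge FP equation is the identity \eqref{CH}. The
spiked distributions at $\beta=2$ and $\beta=4$ are given by \eqref{sol}, in terms of
the same two functions $f$ and $g$.

As a check, let $x\to\infty$, which removes the spike. Then $f\to1$ by \eqref{fk}.
Since $dH/ds=q^2$, at $\beta=2$ we get
\[
\F^H\to E=\exp\Big(-\int_0^s\ln(s/\tau)\,q(\tau)^2\,d\tau\Big).
\]
This is the formula of Tracy and Widom~\cite{TW1}, whose variable is $4s$.

We have not revisited the other topics of~\cite{Rum}: the elementary solution at
$a=2-\kappa$, the passage to the soft edge, and the exclusion of other values of
$\beta$ within the ansatz used there.

\end{document}
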